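\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\md}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
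\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Which artifacts occur in reconstructions from dynamic Radon data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filtered backprojection of X-ray data from a moving object can add streaks along the integration curves measured first and last. Hahn and Quinto described the set of \emph{possible} streaks. In this paper, we determine which of them occur. If no initial curve shares an arc with a final curve, then for every compactly supported distribution each streak is either absent or present along its whole curve, away from the singularities of the object. The alternative is decided by the data at frequency $\lambda$ within a time of order $\lambda^{-1}\log\lambda$ of the end of the scan. We also show that a visible singularity can be masked only where the object is singular along a whole arc of such a curve, and that this does happen. For piecewise smooth objects, the inclusion of Hahn and Quinto is an equality. For smoothly periodic motion, one of the two conditions in their main theorem is redundant and the other is necessary.
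\end{abstract}

\section{Introduction}

A CT scan takes time, and a patient may move while it lasts. If the motion is known, the measurements can be read as integrals of one reference object $f$ over a family of curves, and $f$ can be imaged by an operator $\cL$ of filtered backprojection type. Unless the motion closes up smoothly, the data end abruptly at the first and last source positions. To interpret the image, one needs to know which singularities this creates and which it hides.

Hahn and Quinto \cite{HQ} studied this question under the Bolker assumption. For smoothly periodic motion they proved that $\cL$ is an elliptic pseudodifferential operator \cite[Theorem 4.2]{HQ}; see \cite{Ka08} for fan beam data. For general motion they proved \cite[Theorem 5.1]{HQ}
\begin{equation}\label{HQ}
\WF(\cL f)\subset \WF_{[0,2\pi]}(f)\cup\cA(f).
\end{equation}
Here $\WF_{[0,2\pi]}(f)$ consists of the singularities seen during the scan, and $\cA(f)$ is a set of possible artifacts. Their lower bound \cite[Theorem 5.3]{HQ} concerns only visible singularities and requires that no covector be seen twice. This fails for small perturbations of a static full scan. They identify the main obstacle to removing that condition: an artifact might cancel a true singularity.

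Inclusions like \eqref{HQ} are known for limited angle tomography \cite{Ka97,FQ13}, weighted hyperplane transforms \cite{FQ16} and dynamic Fourier integral operators \cite{HKQ}. A general framework for limited data artifacts is given in \cite{QR}. For straight lines, Katsevich \cite{Ka97} analyzed the strength of the streaks created by jumps, and Nguyen \cite{Ng15,Ng17} bounded the strength of streaks for general objects. Borg, Frikel, J{\o}rgensen and Quinto \cite{BFJQ} gave sufficient conditions for object-independent artifacts to appear, while for object-dependent streaks their Theorem 3.7 states that they can occur. The lower bound of Frikel and Quinto \cite{FQ16} for visible singularities is stated for angular sets in which an interior direction is never opposite to a boundary direction. To our knowledge, no necessary and sufficient condition for a streak has been given for general objects, even in the static case.

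In this article, we give such a condition. It singles out a set $\cS(f)\subset\cA(f)$ of \emph{active} streaks and involves only the measured data. Suppose that no initial curve shares an arc with a final curve. Our main result, Theorem \ref{thm:main}, states that
\[
\WF(\cL f)\setminus\WF(f)=\cS(f)\setminus\WF(f)\qquad\text{for every } f\in\cE'(\R^2).
\]
It also states that a visible singularity is reconstructed unless it lies on an arc of an active streak that is contained in $\WF(f)$. No uniqueness condition is needed. For piecewise smooth $f$ we deduce equality in \eqref{HQ}, whatever the order of contact between the edges and the curves. Equality for all $f$ is false, and each exception in our theorem is needed.

The proofs use two ideas from elsewhere. Our alternative for streaks is a $C^\infty$ relative of Kashiwara's watermelon theorem on analytic wavefront sets (see \cite{DKSU}), and it likewise rests on the maximum principle. To exclude cancellation we conjugate with logarithmic weights, a standard semiclassical device \cite[Chapter 8]{Zw}. We combine it with a causal factorization of the weight, modeled on outer functions in Hardy spaces.

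Section \ref{sec:basis} sets up the model. Section \ref{sec:forward} treats the forward operator and the truncated data. Smoothly periodic motion is considered in Section \ref{sec:periodic} and general motion in Section \ref{sec:nonperiodic}. Section \ref{sec:examples} contains examples, and the longer proofs are in the appendix.

\section{Mathematical basis}\label{sec:basis}

We write $\cD$, $\cD'$ and $\cE'$ for test functions, distributions and compactly supported distributions, and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,\md x$.

\subsection{The model for a moving object}

Let $I=(-\epsilon,2\pi+\epsilon)$ and $\theta(\vp)=(\cos\vp,\sin\vp)$. As in \cite{HQ}, a \emph{motion model} is a smooth map $\Gamma:I\times\R^2\to\R^2$ such that each $\Gamma_\vp=\Gamma(\vp,\cdot)$ is a diffeomorphism and $\Gamma_0$ is the identity. It is \emph{smoothly periodic} if it extends to a smooth map that is $2\pi$-periodic in $\vp$. Put
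\[
H(\vp,x)=\Gamma_\vp^{-1}x\cdot\theta(\vp),\qquad a(\vp,x)=|\det D\Gamma_\vp^{-1}x|.
\]
The dynamic Radon transform and its formal adjoint are
\[
\cR f(\vp,s)=\int f(x)a(\vp,x)\,\delta(s-H(\vp,x))\,\md x,\qquad
\cR^*v(x)=\int a(\vp,x)\,v(\vp,H(\vp,x))\,\md\vp .
\]
The integration curve $C(\vp,s)=\{x: H(\vp,x)=s\}$ is the image of a line under $\Gamma_\vp$. Of the weight $a$, we use only that it is smooth and positive.

Let $\chi$ be the characteristic function of $[0,2\pi]\times\R$. For $f\in\cE'(\R^2)$ we write throughout
\[
g=\cR f,\qquad u=\chi g .
\]
The product is defined because $g$ is a smooth function of $\vp$ with values in $\cE'(\R)$. The distribution $u$ represents the measured data. We call $0$ and $2\pi$ the \emph{end times}.

\subsection{Microlocal analysis and reconstruction operators}

We use the calculus of pseudodifferential operators ($\Psi$DO) and Fourier integral operators (FIO) from \cite{Ho71}. Covectors in data space are written $\nu\,\md\vp+\sigma\,\md s$. By \cite[Theorem 3.2 and Lemma 3.3]{HQ}, $\cR$ is an elliptic FIO of order $-1/2$ with canonical relation
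\[
\cC=\big\{\big(\vp,H,\sigma(\md s-D_\vp H\,\md\vp);\ x,\sigma\,\partial_xH\big):\ \vp\in I,\ x\in\R^2,\ \sigma\ne0\big\}.
\]
The \emph{Bolker assumption} says that the projection $\Pi_L$ of $\cC$ to the cotangent bundle of data space is an injective immersion.

A covector $(x,\xi)$ is \emph{seen at time $\vp$} if $\xi=\sigma\,\partial_xH(\vp,x)$ for some $\sigma\neq0$. For $B\subset I$, let $\WF_B(f)$ be the set of covectors in $\WF(f)$ that are seen at some time in $B$. The elements of $\WF_{(0,2\pi)}(f)$ are the \emph{visible singularities}.

A \emph{filter} of order $m$ is either a classical $\Psi$DO $\cP$ whose principal symbol $p$ is positive on $\Pi_L(\cC)$, or the operator $\cP=|D_s|^m$ with $m\ge0$. The latter is microlocally a classical $\Psi$DO where $\sigma\ne0$, and hence on $\Pi_L(\cC)$. The reconstruction operator is
\begin{equation}\label{L}
\cL f=\cR^*\beta_0\,\cP\,\chi\,\cR f ,
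\end{equation}
where $\beta_0\in\cD(I)$ equals $1$ on $[0,2\pi]$. We need $p>0$ only near $\vp\in[0,2\pi]$, so we absorb $\beta_0$ into $\cP$.

\section{Microlocal analysis of the dynamic data}\label{sec:forward}

\subsection{The Bolker assumption}

By \cite[Theorem 3.4]{HQ} and its proof, $\Pi_L$ is an immersion if and only if
\begin{equation}\label{IC}
\operatorname{IC}(x,\vp):=\det\begin{pmatrix}D_xH\\ D_xD_\vp H\end{pmatrix}\neq0\qquad\text{for all }\vp\in I,\ x\in\R^2,
\end{equation}
and it is injective if $x\mapsto(H,D_\vp H)$ is one-to-one for each $\vp$. Both conditions are imposed in \cite{HQ}. The second is redundant.

\begin{lemma}\label{lem:bolker}
Condition \eqref{IC} implies the Bolker assumption. It also implies that each covector is seen at only finitely many times in $[0,2\pi]$.
\end{lemma}

\begin{proof}
The derivative of $D_\vp H$ with respect to arc length along $C(\vp,s)$ is $\pm\operatorname{IC}/|D_xH|$. This curve is a diffeomorphic image of $\R$, so $D_\vp H$ is strictly monotone on it. Hence $(H,D_\vp H)$ is one-to-one. The $\vp$-derivative of the polar angle of $D_xH$ is $\operatorname{IC}/|D_xH|^2\neq0$, which gives the second claim.
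\end{proof}

\subsection{Singularities at the ends of the scan}

For an end time $\alpha$, a number $s_0\in\R$ and a sign $\vs=\pm1$, define the \emph{streak}
\[
\Lambda(\alpha,s_0,\vs)=\{(x,\sigma\,\partial_xH(\alpha,x)):\ x\in C(\alpha,s_0),\ \vs\sigma>0\}.
\]
An \emph{arc} of a streak is its part over a nonempty open arc of the curve. The set $\cA(f)$ in \eqref{HQ} is the union of the streaks that meet $\WF(f)$. For $\psi\in\cD(\R)$ put
\[
g_\psi(\vp,\sigma)=\int g(\vp,s)\psi(s)e^{-i\sigma s}\,\md s .
\]

\begin{definition}\label{def:quiet}
The streak $\Lambda(\alpha,s_0,\vs)$ is \emph{quiet} for $f$ if there is $\psi\in\cD(\R)$ with $\psi(s_0)\ne0$ such that, for every $K>0$,
\begin{equation}\label{quiet}
\sup\Big\{|g_\psi(\vp,\vs\lambda)|:\ \vp\in[0,2\pi],\ |\vp-\alpha|\le K\frac{\log\lambda}{\lambda}\Big\}=O(\lambda^{-\infty})\quad\text{as }\lambda\to\infty .
\end{equation}
Otherwise it is \emph{active}. We let $\cS_\alpha(f)$ be the union of the active streaks at time $\alpha$, and $\cS(f)=\cS_0(f)\cup\cS_{2\pi}(f)$.
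\end{definition}

The next theorem holds for every motion model, with or without \eqref{IC}.

\begin{theorem}\label{thm:data}
Let $f\in\cE'(\R^2)$ and $\Lambda=\Lambda(\alpha,s_0,\vs)$. For $\mu\in\R$ put $\rho_\mu=(\alpha,s_0;\vs(\md s+\mu\,\md\vp))$.
\begin{enumerate}
\item[(a)] If $\Lambda$ is active, then $\rho_\mu\in\WF(u)$ for every $\mu$. Moreover $\rho_\mu\in\WF(g)$ for some $\mu$, so $\cS(f)\subset\cA(f)$.
\item[(b)] If $\Lambda$ is quiet, then $\rho_\mu\in\WF(u)$ only if $\rho_\mu\in\WF(g)$.
\item[(c)] If $\Lambda$ is quiet, then \eqref{quiet} holds without the restriction $\vp\in[0,2\pi]$, for some $\psi$ equal to $1$ near $s_0$. Moreover, every trace $D_\vp^kg(\alpha,\cdot)$ is smooth at $(s_0,\vs\,\md s)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:data}. By (c), a singularity in one of the traces makes the streak active. Example \ref{ex:trace} shows that the converse is false.

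\section{The reconstruction operator for smoothly periodic motion}\label{sec:periodic}

For smoothly periodic motion the data space is $S^1\times\R$ and no cutoff is needed. For the standard filters, the main theorem of \cite{HQ} becomes an equivalence.

\begin{theorem}\label{thm:periodic}
Let $\Gamma$ be smoothly periodic, $m\geq0$ and $\cL=\cR^*|D_s|^m\cR$. Then $\cL$ is a $\Psi$DO of order $m-1$ if and only if \eqref{IC} holds. In that case $\cL$ is elliptic, and $\WF(\cL f)=\WF(f)$ for all $f\in\cE'(\R^2)$.
\end{theorem}

Under \eqref{IC}, Lemma \ref{lem:bolker} gives the Bolker assumption, and the conclusions follow from \cite[Theorem 4.2 and Remark 4.3]{HQ}. The necessity of \eqref{IC} is proved in Appendix \ref{app:periodic}.

\section{General motion: added and masked singularities}\label{sec:nonperiodic}

In this section we assume \eqref{IC}, and $\cL$ is given by \eqref{L} with any filter $\cP$.

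\subsection{The local form of the reconstruction operator}

Fix a covector $z_0$, and let $\vp_1,\dots,\vp_n$ be the times in $[0,2\pi]$ at which it is seen. Near the corresponding points, $\cC$ is the graph of canonical transformations $\kappa_1,\dots,\kappa_n$ defined near $z_0$. Put $\rho_j=\kappa_j(z_0)$. Let $B_j$ be a $\Psi$DO that is microlocally the identity near $\rho_j$ and has small microsupport.

Since $\Pi_L$ is injective, $B_j\cR$ is an FIO associated with $\kappa_j$ alone, and it is elliptic at $z_0$. Hence
\begin{equation}\label{iff}
\rho_j\in\WF(g)\iff z_0\in\WF(f).
\end{equation}
As $u$ is supported in $[0,2\pi]\times\R$, we have microlocally near $z_0$
\begin{equation}\label{local}
\cL f\equiv\sum_{j=1}^nE_ju,\qquad E_j=\cR^*B_j\cP .
\end{equation}
Here $E_j$ is an FIO associated with $\kappa_j^{-1}$ and elliptic at $\rho_j$. By Egorov's theorem, $Q_j=E_j\cR$ is a $\Psi$DO of order $m-1$ with positive principal symbol at $z_0$. If $0<\vp_j<2\pi$, then $E_ju\equiv Q_jf$.

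\subsection{Characterization of the artifacts}

We say that \emph{the ends share no arc} if no curve $C(0,s)$ has an open arc in common with a curve $C(2\pi,s')$. In this case
\begin{equation}\label{dense}
\text{the covectors not seen at the other end time are dense in each streak.}
\end{equation}
Indeed, if an arc of a streak at time $0$ is seen at time $2\pi$, then $H(2\pi,\cdot)$ is constant along the underlying arc. The same holds with the end times exchanged.

\begin{theorem}\label{thm:main}
Assume \eqref{IC} and let $f\in\cE'(\R^2)$. Then:
\begin{enumerate}
\item[(i)] $\WF(\cL f)\subset\WF_{[0,2\pi]}(f)\cup\cS(f)$.
\item[(ii)] $\WF_{(0,2\pi)}(f)\setminus\cS(f)\subset\WF(\cL f)$.
\item[(iii)] $\cS_0(f)\setminus\big(\WF(f)\cup\cS_{2\pi}(f)\big)\subset\WF(\cL f)$, and likewise with $0$ and $2\pi$ exchanged.
\end{enumerate}
If the ends share no arc, then in addition:
\begin{enumerate}
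\item[(iv)] $\WF(\cL f)\setminus\WF(f)=\cS(f)\setminus\WF(f)$.
\item[(v)] Each covector of $\WF_{(0,2\pi)}(f)\cup\cS(f)$ that is missing from $\WF(\cL f)$ lies on an arc of an active streak that is contained in $\WF(f)\setminus\WF(\cL f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $z_0\in\WF(\cL f)$, then $\rho_j\in\WF(u)$ for some $j$ by \eqref{local}. Unless $\vp_j$ is an end time and the streak through $z_0$ at that time is active, Theorem \ref{thm:data}(b) and \eqref{iff} give $z_0\in\WF(f)$.

(ii) This is proved in Appendix \ref{app:main}.

(iii) Let $z_0$ be in the set on the left. By \eqref{iff} and Theorem \ref{thm:data}(a),(b), exactly one of the $\rho_j$ lies in $\WF(u)$, namely the one with $\vp_j=0$. So exactly one term of \eqref{local} is singular at $z_0$.

(v) By (ii), such a covector lies on an active streak. Since $\WF(\cL f)$ is closed, it lies on an arc of this streak that is disjoint from $\WF(\cL f)$. By (iii) and \eqref{dense}, a dense subset of the arc lies in $\WF(f)$. As $\WF(f)$ is closed, the whole arc does.

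(iv) This follows from (i) and (v).
\end{proof}

\begin{remark}
Under the uniqueness condition of \cite[Theorem 5.3]{HQ}, no streak contains a visible singularity. So (i) and (ii) contain that theorem for positive filters. Without uniqueness, (v) shows that all visible singularities and all active streaks appear in full, provided the ends share no arc and $\WF(f)$ contains no arc of a streak.
\end{remark}

Some form of periodicity is therefore necessary for images free of artifacts.

\begin{corollary}
Assume \eqref{IC}. If $\WF(\cL f)\subset\WF(f)$ for all $f\in\cE'(\R^2)$, then the families $\{C(0,s)\}_{s}$ and $\{C(2\pi,s)\}_{s}$ coincide.
\end{corollary}

\begin{proof}
For $f=\delta_y$, the active streaks are exactly those through $y$, by Theorem \ref{thm:data}(a),(c). A point lying on only one of the two end curves through $y$ would carry an artifact by (iii).
\end{proof}

\subsection{Piecewise smooth objects}

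We call $f$ \emph{piecewise smooth} if $f=b_0+\sum_{k=1}^{k_0}b_k\one_{D_k}$, where the $D_k$ are bounded open sets with smooth boundaries, no two of these boundaries are tangent, the $b_k\in\cD(\R^2)$ are real, and $b_k$ has no zero on $\partial D_k$. Then $\WF(f)$ is the disjoint union of the conormal bundles of the $\partial D_k$, without their zero sections. The boundaries may cross each other. They may also touch the integration curves to any order, or along arcs.

\begin{theorem}\label{thm:pw}
Assume \eqref{IC} and let $f$ be piecewise smooth. Then $\cS(f)=\cA(f)$. If the ends share no arc, then
\[
\WF(\cL f)=\WF_{[0,2\pi]}(f)\cup\cA(f).
\]
\end{theorem}

The proof is in Appendix \ref{app:pw}.

\section{Examples}\label{sec:examples}

Let $c>0$ and let $\Gamma_\vp$ be the rotation by $(c-1)\vp$. Then $H=x\cdot\theta(c\vp)$, $a=1$ and $\operatorname{IC}=c$. The ends share no arc unless $2c$ is an integer. For $\cP=|D_s|$, the Fourier slice theorem gives
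\[
\cL=\frac{2\pi}{c}\,n(D),
\]
where $n(\xi)$ is the number of $\vp\in[0,2\pi]$ with $\theta(c\vp)$ parallel to $\xi$.

\begin{example}[Possible artifacts need not occur]\label{ex:quiet}
Let $c=1/3$. Let $b(\xi)$ be smooth, zero for $|\xi|\le1$ and homogeneous of degree $0$ for $|\xi|\geq2$, with support in the closure of the double cone where $n=0$ and filling that cone for large $\xi$. Let $f$ be the inverse Fourier transform of $b$, multiplied by a cutoff equal to $1$ near $0$. Then $\WF(f)$ is this closed cone over the origin, so $\cA(f)$ lies over two full lines. But $\hat f-b$ is a Schwartz function and $nb=0$ almost everywhere, so $\cL f$ is smooth.

If we use the cone where $n=1$ instead, then $\cL f-6\pi f$ is smooth. Thus a singularity seen only at an end time, on a quiet streak, may be lost or may be reconstructed.
\end{example}

\begin{example}[Visible singularities can be masked]\label{ex:mask}
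Let $c=3/4$, so that $n(\xi)=\frac12(3+\operatorname{sgn}\xi_1\operatorname{sgn}\xi_2)$ almost everywhere. We use the classical solution of a scalar Riemann--Hilbert problem. Take $0\le\eta\in\cD((2,3))$ with $\eta\not\equiv0$, define $\gamma$ by $e^{2\pi\gamma}=2$, and put
\[
\Phi(z)=\Big(\frac{z-1}{z+1}\Big)^{i\gamma}\int\frac{\eta(t)}{z-t}\,\md t
\]
with the principal branch. This function is bounded and $O(1/|z|)$. Let $\Phi_\pm$ be its boundary values on $\R$ from above and below. Then $G=\Phi_+-\Phi_-$ is bounded and compactly supported, and $\operatorname{sgn}(D)G=\Phi_++\Phi_-$.

On $(-1,1)$ the functions $\Phi_\pm$ are smooth and nonzero, and $\Phi_-=2\Phi_+$. So on this interval $G\neq0$ and $(3+\operatorname{sgn}D)G=0$.

Let $F(x_1)$ be $(x_1+i0)^{1/2}$ times a cutoff equal to $1$ near $0$. Then $\WF(F)$ is the positive ray over $0$, and $\operatorname{sgn}(D)F-F$ is smooth. For $f=\re\,(F\otimes G)$, it follows that $\cL f$ is smooth in the strip $|x_2|<1$. Yet $((0,x_2),\md x_1)\in\WF(f)$ for $|x_2|<1$, and these covectors are seen at the interior time $4\pi/3$. So the exception in Theorem \ref{thm:main}(v) occurs for a bounded real object, and the conclusion of \cite[Theorem 5.3]{HQ} fails without a uniqueness condition.
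\end{example}

\begin{example}[Streaks on shared arcs can cancel]
For $c=1$ the object is static and $\cL f=4\pi f$. The object $f=\delta_0$ has active streaks, but its reconstruction has no artifacts. So the hypothesis in (iv) cannot be dropped.
\end{example}

\begin{example}[The traces do not decide]\label{ex:trace}
Take $\zeta,\eta\in\cD(\R)$ with $\zeta\ge0$, $\zeta(0)>0$ and $\hat\eta(c)\ne0$. Put $\eta_j=\eta^{(j)}/\|\eta^{(j)}\|_\infty$. Choose $\lambda_j\geq1$ with $\lambda_{j+1}\ge2\lambda_j$ and $|\hat\eta_j(c)|\ge\lambda_j^{-1/2}$, and let
\[
f(x)=\zeta(x_1)\sum_{j\ge1}\lambda_j^{-1}e^{i\lambda_jx_1}\eta_j(x_2).
\]
The trace $D_\vp^kg(0,\cdot)$ involves only moments of order at most $k$ in $x_2$. Hence only the terms with $j\le k$ contribute to it, and it is smooth.

On the other hand, $\lambda_jH(1/\lambda_j,x)=\lambda_jx_1+cx_2+O(\lambda_j^{-1})$, with the same bound for derivatives of the error. Integrating by parts in $x_1$ in all terms but the $j$th, we get
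\[
g_\psi(1/\lambda_j,\lambda_j)=\lambda_j^{-1}\hat\eta_j(c)\int\zeta\psi\,\md x_1+O(\lambda_j^{-2}).
\]
So \eqref{quiet} fails for every $\psi\ge0$ with $\psi(0)>0$. Since \eqref{quiet} passes from $\psi$ to $|\psi|^2$ (see Appendix \ref{app:data}), the streak $\Lambda(0,0,+1)$ is active.
\end{example}

\section{Conclusion and outlook}

When the ends share no arc, the added singularities of every object are determined by the test \eqref{quiet}, and the whole wavefront set of the reconstruction is known for piecewise smooth objects.

For general objects, Theorem \ref{thm:main} does not decide whether a singularity of $f$ survives in two situations: inside an arc of an active streak contained in $\WF(f)$, and when it is seen only at end times on quiet streaks. Both outcomes occur in each situation, by Theorem \ref{thm:pw} and Examples \ref{ex:quiet} and \ref{ex:mask}. We also give no criterion for the cancellation of two active streaks on a shared arc. That question is relevant for motion which returns to its initial state, but not smoothly.

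\appendix
\section{Appendix}

\subsection{The truncated data: proof of Theorem \ref{thm:data}}\label{app:data}

After reflecting $\vp$ and $s$ if necessary, we may take $\alpha=0$ and $\vs=1$. We call a quantity \emph{negligible} if it is $O(\lambda^{-\infty})$.

Since $g_\psi(\vp,\sigma)$ is the value of $f$ on the test function $a\,\psi(H)e^{-i\sigma H}$, we have $|g_\psi|\le C(1+|\sigma|)^{N_0}$ for some $N_0$, locally uniformly in $\vp$. For $\psi'\in\cD(\R)$,
\[
g_{\psi\psi'}(\vp,\lambda)=\frac1{2\pi}\int\hat\psi'(\lambda-\sigma)\,g_\psi(\vp,\sigma)\,\md\sigma .
\]
The part $|\sigma-\lambda|>\lambda/2$ of this integral is negligible. As $K$ is arbitrary in \eqref{quiet}, that condition and its two-sided version pass from $\psi$ to $\psi\psi'$. So we may shrink the support of $\psi$ and make it equal to $1$ near $s_0$.

Let $\beta\in\cD(I)$ have small support and equal $1$ near $0$. Define
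\[
G_\lambda(r)=\beta(r/\lambda)\,g_\psi(r/\lambda,\lambda),\qquad U_\lambda(\zeta)=\int_0^\infty G_\lambda(r)e^{-ir\zeta}\,\md r .
\]
The function $U_\lambda$ is entire, and $|U_\lambda|\le C\lambda^{N_0+1}$ for $\im\zeta\le0$. For real $\mu$,
\begin{equation}\label{FT}
\hat G_\lambda(\mu)=\lambda\,\widehat{\beta\psi g}(\lambda\mu,\lambda),\qquad U_\lambda(\mu)=\lambda\,\widehat{\beta\psi u}(\lambda\mu,\lambda).
\end{equation}

\emph{Step 1: a Cauchy integral.} Since $f$ has compact support, there is $b>0$ with $\WF(\beta\psi g)\subset\{|\nu|<b|\sigma|\}$. Let $J\subset(-b,b)$ be either empty, or a compact interval such that no covector in $\WF(\beta\psi g)$ has direction $(\mu,1)$ with $\mu\in J$. In the second case let $J'$ be the open middle half of $J$; in the first let $J'=\emptyset$. Choose $\vartheta\in\cD((-2b,2b))$ equal to $1$ on $[-b,b]\setminus J$ and to $0$ on $J'$. Define $G^\flat_\lambda$ by $\hat G^\flat_\lambda=\vartheta\hat G_\lambda$.

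Apply \eqref{FT} to $\beta\psi g$ and to $\vp\beta\psi g$. It shows that $(1-\vartheta)\hat G_\lambda$ and its first derivative are $O(\lambda^{-N}(1+|\mu|)^{-N})$ for every $N$. Hence $G_\lambda-G_\lambda^\flat$ is negligible in $L^1$, and it and each of its derivatives are negligible in $L^\infty$.

The function
\[
\Phi_\lambda(\zeta)=\frac1{2\pi i}\int\frac{\vartheta(\mu)\hat G_\lambda(\mu)}{\zeta-\mu}\,\md\mu
\]
is holomorphic on the connected set $\Omega=\mathbb{C}\setminus\supp\vartheta$. It is $O(\lambda^{N_0+1})$ on compact subsets of $\Omega$. For $\im\zeta<0$ it equals $\int_0^\infty G^\flat_\lambda(r) e^{-ir\zeta}\md r$. So $U_\lambda-\Phi_\lambda$ is uniformly negligible for $\im\zeta<0$ and, by continuity, on $J'$. Also
\begin{equation}\label{contour}
G^\flat_\lambda(r)=\frac1{2\pi}\oint_{|\zeta|=3b}e^{ir\zeta}\,\Phi_\lambda(\zeta)\,\md\zeta .
\end{equation}

\emph{Step 2: propagation of smallness.} Suppose that
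\begin{equation}\label{disc}
U_\lambda\text{ is uniformly negligible on some disc in }\{\im\zeta<0\}.
\end{equation}
Then so is $\Phi_\lambda$. Hadamard's three circles theorem, applied along finite chains of discs, shows that $\Phi_\lambda$ is negligible on every compact subset of $\Omega$. For $|r|\le K\log\lambda$ the exponential in \eqref{contour} is at most $\lambda^{3bK}$. We conclude that
\begin{enumerate}
\item[(A)] $\sup_{|r|\le K\log\lambda}|G_\lambda(r)|$ and $G_\lambda^{(k)}(0)$ are negligible for all $K$ and $k$;
\item[(B)] $U_\lambda$ is negligible on compact subsets of $J'$.
\end{enumerate}

\emph{Step 3: proof of (a).} Suppose $\rho_\mu\notin\WF(u)$ for some $\mu$. If $\beta$ and $\psi$ have small supports, then $U_\lambda$ is negligible on a real interval, by \eqref{FT}. The two constants theorem in the lower half plane gives \eqref{disc}. By (A), with $J=\emptyset$, the streak is quiet.

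Next suppose that no $\rho_\mu$ lies in $\WF(g)$. For small supports, \eqref{FT} shows that $\hat G_\lambda$ is negligible in $L^1$. So $G_\lambda$ is uniformly negligible, and again the streak is quiet. Finally, $\rho_\mu\in\WF(g)$ implies that $\Lambda$ meets $\WF(f)$, because $\WF(g)\subset\cC\circ\WF(f)$.

\emph{Step 4: proof of (b) and (c).} Let the streak be quiet, with cutoff $\psi$. Split the integral defining $U_\lambda$ at $r=K\log\lambda$. For $\im\zeta\le-1$ this gives $|U_\lambda(\zeta)|\le O(\lambda^{-\infty})+C\lambda^{N_0-K}$ for every $K$. So \eqref{disc} holds, and (A) is statement (c).

If $\rho_\mu\notin\WF(g)$, we shrink the supports of $\beta$ and $\psi$, and enlarge $b$, so that $J$ can be chosen with midpoint $\mu$. Then (B) and \eqref{FT} give $\rho_\mu\notin\WF(u)$. \qed

\subsection{The smoothly periodic case: proof of Theorem \ref{thm:periodic}}\label{app:periodic}

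Suppose $\operatorname{IC}(x_0,\vp_0)=0$. Put $s_0=H(\vp_0,x_0)$, $t(x)=D_\vp H(\vp_0,x)$ and $t_0=t(x_0)$. Take coordinates $(r,y)$ centered at $x_0$ with $r=H(\vp_0,x)-s_0$. Then $D_yt(x_0)=0$, so $|t-t_0|\le C\delta^2$ when $|r|\le\delta^2$ and $|y|\le\delta$.

Let $0\le\zeta\in\cD((-1,1))$ with $\zeta(0)>0$, and let $\omega$ be a positive Schwartz function with compactly supported Fourier transform. Set
\[
v=e^{i\lambda r}\zeta(r/\delta^2)\zeta(y/\delta),\qquad
w=e^{i\lambda(s-s_0-(\vp-\vp_0)t_0)}\,\omega\Big(\frac{s-s_0}{\delta^2}\Big)\,\zeta\big(M\lambda\delta^2(\vp-\vp_0)\big).
\]
Below, $\lambda$ is large depending on $\delta$, and the constants do not depend on $\delta$.

In the integral $\ip{\cR v}{w}=\iint a\,v(x)\,\overline{w(\vp,H(\vp,x))}\,\md x\,\md\vp$, the phase is
\[
-\lambda(\vp-\vp_0)(t(x)-t_0)+O(\lambda|\vp-\vp_0|^2).
\]
Its modulus is at most $1$ if $M$ is a large constant. Hence $\re\ip{\cR v}{w}\ge c\,\delta/\lambda$. Also $\||D_s|^{-m/2}w\|\le C\lambda^{-(m+1)/2}$. By the Cauchy--Schwarz inequality,
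\[
\ip{\cL v}{v}=\big\||D_s|^{m/2}\cR v\big\|^2\ge c\,\delta^2\lambda^{m-1}.
\]
If $\cL$ were a $\Psi$DO of order $m-1$, we would have $\ip{\cL v}{v}\le C\|v\|^2_{H^{(m-1)/2}}\le C\delta^3\lambda^{m-1}$. This is a contradiction for small $\delta$. \qed

\subsection{Quiet streaks do not mask: proof of Theorem \ref{thm:main}(ii)}\label{app:main}

We use the semiclassical calculus \cite{Zw,GS}. Norms are $L^2$ norms, $\Op$ is the Weyl quantization, and $S(1)$ is the class of symbols with all derivatives bounded. A polynomially bounded family is \emph{negligible on} an open set if its semiclassical wavefront set misses that set. We need the following standard facts.
\begin{itemize}
\item Operators in $\Op S(1)$ are bounded, their commutators lie in $h\Op S(1)$, and $b\ge0$ implies $\Op(b)\ge-Ch$.
\item A compactly microlocalized FIO $T$ of order $0$ associated with a canonical transformation $\kappa$ is bounded. If $b'\circ\kappa=b$, then $\Op(b')T-T\Op(b)$ is $h$ times an FIO of the same class. The operator $T^*T$ is a $\Psi$DO whose principal symbol is nonnegative, and positive where $T$ is elliptic.
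\item For a distribution independent of $h$, the semiclassical wavefront set agrees with $\WF$ off the zero section.
\end{itemize}
Fix $K,M\ge1$ and put
\[
\tau=K\log(1/h),\qquad d=Mh\log(1/h).
\]
Constants $C,c$ are independent of $K$ and $M$. The terms $O(\cdot)$ and $o(1)$, as $h\to0$, may depend on them.

\begin{lemma}\label{lem:conj}
Let $A=\Op(w)$ and $A'=\Op(w')$, with $w,w'\in\cD(\R^4)$ real.
\begin{enumerate}
\item[(a)] Let $T$ be an FIO as above with $w'\circ\kappa=w$, or let $T\in\Op S(1)$ and $w'=w$. Then $\|e^{tA'}Te^{-tA}-T\|=O(\tau h)$ uniformly for $0\le t\le\tau$.
\item[(b)] If $y_h$ is polynomially bounded in $L^2$ and negligible near $\supp w$, then $e^{\tau A}y_h=y_h+O(h^\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|t|\le\tau$ we have $\|e^{tA}\|,\|e^{tA'}\|\le h^{-CK}$. Let $\Delta T=A'T-TA$, so that $\|\Delta^kT\|=O(h^k)$. Taylor's formula gives
\[
e^{tA'}Te^{-tA}=\sum_{k<N}\frac{t^k}{k!}\Delta^kT+O(\tau^Nh^{N-2CK}),
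\]
and (a) follows on taking $N>2CK+2$. For (b), write $e^{\tau A}-1=\big(\int_0^\tau e^{tA}\md t\big)A$ and use $Ay_h=O(h^\infty)$.
\end{proof}

We will also use an elementary commutator bound. Let $\gamma$ be smooth with $\gamma'\in\cD(\R)$, and let $Y\in\Op S(1)$ act on functions of $(\vp,s)$. Then
\begin{equation}\label{comm}
\|[\gamma(\vp/d),Y]\|\le C_\gamma\,d^{-1}\|[\vp,Y]\|\le Ch/d .
\end{equation}
To see this, write $\gamma(x)=\gamma(0)+\frac1{2\pi}\int\widehat{\gamma'}(t)\frac{e^{itx}-1}{it}\md t$ and use $\|[e^{it\vp/d},Y]\|\le|t|d^{-1}\|[\vp,Y]\|$.

The next lemma is the key step. The weight $e^{\tau A}$ is polynomially large, yet it moves only a small fraction of the weighted mass across a layer of width $d$.

\begin{lemma}\label{lem:causal}
Let $A=\Op(w)$ with $w(\vp,s,\nu,\sigma)\in\cD(\R^4)$ real. If $v\in L^2$ is supported in $\{\pm\vp\ge d\}$, then
\[
\|\one_{\{\pm\vp<d/2\}}\,e^{\tau A}v\|\le\big(CK/M+o(1)\big)\,\|e^{\tau A}v\| .
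\]
\end{lemma}

\begin{proof}
By reflection we may take the upper sign. Put
\[
\check w(\vp,s,r,\sigma)=\frac1{2\pi}\int w\,e^{ir\nu}\md\nu,\qquad b=2\int_0^\infty\check w\,e^{-ir\nu}\md r .
\]
Then $b\in S(1)$ and $\re b=w$. So $B=\Op(b)=A+i\tilde A$, where $\tilde A=\Op(\im b)$ is self-adjoint. The kernel of $B$ at $(\vp,s;\vp',s')$ vanishes for $\vp<\vp'$. Therefore $B$ preserves supports in $\{\vp\ge d\}$, and $v'=e^{\tau B}v$ is supported there.

Let $X(t)=e^{it\tilde A}e^{tA}e^{-tB}$. Then $X(0)=1$ and
\[
X'(t)=i\,e^{it\tilde A}\big(\tilde A-e^{tA}\tilde Ae^{-tA}\big)e^{-it\tilde A}\,X(t).
\]
By Lemma \ref{lem:conj}(a) and Gronwall's inequality, $X(\tau)=1+O(\tau^2h)$. Thus
\[
e^{\tau A}v=e^{-i\tau\tilde A}X(\tau)v'=e^{-i\tau\tilde A}v'+o(1)\|v'\| .
\]
In particular $\|e^{\tau A}v\|=(1+o(1))\|v'\|$. Take $\gamma=1$ on $(-\infty,1/2]$ and $\gamma=0$ on $[1,\infty)$. Then $\gamma(\vp/d)v'=0$. Since $e^{-it\tilde A}$ is unitary, \eqref{comm} gives
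\[
\|\gamma(\vp/d)e^{-i\tau\tilde A}v'\|\le\tau\,\|[\gamma(\vp/d),\tilde A]\|\,\|v'\|\le C\frac{\tau h}{d}\|v'\|=\frac{CK}{M}\|v'\|.\qedhere
\]
\end{proof}

Now let $z_0\notin\cS(f)\cup\WF(\cL f)$ be seen at some time in $(0,2\pi)$. We must show that $z_0\notin\WF(f)$. We use the notation of \eqref{local}, and write $s_j$ and $\sigma_j$ for the corresponding components of $\rho_j$.

\emph{Step 1: localization.} Define
\[
v_j=h^{-1/2}\vartheta_j(hD_s)\,\beta_j(\vp)\psi_j(s)\,g .
\]
Here $\beta_j,\psi_j,\vartheta_j$ are cutoffs with small supports, equal to $1$ near $\vp_j,s_j,\sigma_j$ respectively. For interior times we take $\supp\beta_j\subset(0,2\pi)$, so that $\chi v_j=v_j$. For end times the streak through $z_0$ is quiet, and we take $\psi_j$ from Theorem \ref{thm:data}(c). Plancherel's theorem in $s$ then gives, for every $M$,
\begin{equation}\label{layer}
\|\one_{\{|\vp-\vp_j|\le d\}}\,v_j\|=O(h^\infty)\qquad\text{if $\vp_j$ is an end time.}
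\end{equation}

Choose small neighborhoods $U'\Subset U$ of $z_0$ such that $U$ misses $\WF(\cL f)$, the sets $\kappa_j(U)$ are disjoint, and the above cutoffs equal $1$ on $\kappa_j(U)$. Take $0\le z\in\cD(U)$ equal to $1$ on $U'$. Put $Z=\Op(z)$, $Z_j=\Op(z\circ\kappa_j^{-1})$ and
\[
f_h=Zf,\qquad T_j=h^{-1/2}Z_j\cR Z,\qquad P_j=h^mZ_j\cP .
\]
Compactly supported spatial cutoffs, equal to $1$ near the microsupports, are understood on both sides of $\cR$ and $\cP$.

The kernel of $\cR$ is $(2\pi h)^{-1}\int e^{i\sigma(s-H)/h}a\,\md\sigma$. So $T_j$ is a semiclassical FIO of order $0$ associated with $\kappa_j$, and it is elliptic on $U'$. The $\Psi$DO $P_j$ has a nonnegative principal symbol that is positive on $\kappa_j(U')$.

There is an $N$ such that $f_h$ and the $v_j$ are $O(h^{-N})$. We stress that $N$ does not depend on $K$ or $M$. Since $\Pi_L$ is injective,
\begin{equation}\label{neg1}
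v_j-T_jf_h\quad\text{is negligible on }\kappa_j(U').
\end{equation}
Since $\chi$ commutes with the cutoffs defining $v_j$, the family $\chi v_j-h^{-1/2}u$ is negligible on $\kappa_j(U')$. By \eqref{local}, $\sum_jT_j^*P_j\chi v_j$ agrees microlocally with $h^{m-1}\cL f$ on $U'$. Hence
\begin{equation}\label{neg2}
\sum_jT_j^*P_j\,\chi v_j\quad\text{is negligible on }U'.
\end{equation}

\emph{Step 2: weights.} Take a real $w\in\cD(U')$ equal to $1$ near $z_0$. Put
\[
A=\Op(w),\qquad W=e^{\tau A},\qquad W_j=\exp\big(\tau\Op(w\circ\kappa_j^{-1})\big),
\]
and
\[
F=Wf_h,\qquad V_j=W_jv_j,\qquad X_j=W_j\chi v_j .
\]
Apply $W_j$ to \eqref{neg1} and $W$ to \eqref{neg2}. By Lemma \ref{lem:conj}(b), the results are $O(h^{-N})$. Part (a) of that lemma then gives
\begin{align}
\|V_j-T_jF\|&\le o(1)\|F\|+O(h^{-N}),\label{w1}\\
\Big\|\sum_jT_j^*P_jX_j\Big\|&\le o(1)\sum_j\|X_j\|+O(h^{-N}).\label{w2}
\end{align}
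For interior times, $X_j=V_j$.

\emph{Step 3: the end terms are almost nonnegative.} Let $\vp_j$ be an end time; after a reflection, $\vp_j=0$. Put $V^\pm=W_j\one_{\{\pm\vp\ge d\}}v_j$. By \eqref{layer},
\[
X_j=V^++O(h^\infty),\qquad V_j=V^++V^-+O(h^\infty).
\]
Let $\eta=K/M$. By Lemma \ref{lem:causal}, the part of $V^\pm$ outside $\{\pm\vp\ge d/2\}$ has norm at most $(C\eta+o(1))\|V^\pm\|$. By \eqref{comm},
\[
\|\one_{\{\vp\le-d/2\}}P_j\one_{\{\vp\ge d/2\}}\|\le Ch/d=o(1).
\]
So, for $\eta\le1$ and small $h$,
\[
|\ip{V^+}{V^-}|+|\ip{P_jV^+}{V^-}|\le C\eta\,\|V^+\|\,\|V^-\| .
\]
If $\eta$ is small, it follows that $\|V^+\|^2+\|V^-\|^2\le2\|V_j\|^2+O(h^\infty)$. Also $\re\ip{P_jV^+}{V^+}\ge-Ch\|V^+\|^2$. Therefore
\begin{equation}\label{end}
\|X_j\|\le2\|V_j\|+O(h^\infty),\qquad\re\ip{P_jX_j}{V_j}\ge-C\eta\|V_j\|^2-O(h^\infty).
\end{equation}

\emph{Step 4: the interior terms are coercive.} Let $0<\vp_j<2\pi$. The operator $T_j^*P_jT_j$ has a principal symbol $q_j\ge0$ that is positive on $U'$. Take $z'\in\cD(U')$ with $0\le z'\le1$ and $z'=1$ near $\supp w$. For some $c>0$ we have $q_j+2c(1-z')\ge2c$ everywhere.

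Since $(1-\Op(z'))A=O(h^\infty)$ and $W-1=A\int_0^\tau e^{tA}\md t$, we have $(1-\Op(z'))F=O(h^{-N})$. G{\aa}rding's inequality gives
\begin{equation}\label{int}
\re\ip{P_jT_jF}{T_jF}\ge c\|F\|^2-O(h^{-2N}).
\end{equation}

\emph{Step 5: conclusion.} Take the inner product of the sum in \eqref{w2} with $F$. By \eqref{w1}, we may replace $T_jF$ by $V_j$ in the end terms, and $X_j$ by $T_jF$ in the interior terms. There is at least one interior term. So \eqref{end} and \eqref{int} yield
\[
c\|F\|^2\le\big(C\eta+o(1)\big)\|F\|^2+O(h^{-N})\|F\|+O(h^{-2N}).
\]
Given $K$, choose $M$ so large that $C\eta<c/2$. Then $\|Wf_h\|=O(h^{-N})$.

Let $b\in\cD(\R^4)$ be nonzero at $z_0$ and supported in the interior of $\{w=1\}$. Then $\Op(b)(A-1)=O(h^\infty)$, and so $\Op(b)W^{-1}=h^K\Op(b)+O(h^\infty)$. Hence $\|\Op(b)f_h\|=O(h^{K-N})$. As $K$ is arbitrary, $z_0\notin\WF(f)$. \qed

\subsection{Piecewise smooth objects: proof of Theorem \ref{thm:pw}}\label{app:pw}

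The time $2\pi$ is reduced to the time $0$ by using the coordinates $\Gamma_{2\pi}^{-1}x$ and reflecting $\vp$. So we consider the time $0$, where $H(0,x)=x_1$. Put $t(x)=D_\vp H(0,x)$. By \eqref{IC}, $D_{x_2}t\ne0$.

\emph{Step 1: every possible streak is active.} Let $K_k$ be the set of points at which $\partial D_k$ is tangent to the line $x_1=s_0$. These sets are compact and disjoint. Assume that one of them is nonempty.

Let $n_{k}$ be the first component of the outer unit normal of $D_k$. The function $-b_kn_{k}$ is continuous and nonzero on $K_k$, and $t$ is injective on the line. So there is a real polynomial $\Pi(t)=\sum_{l=0}^N\pi_lt^l$ with
\begin{equation}\label{sign}
-b_k\,n_{k}\,\Pi(t)>0\quad\text{on }K_k,\text{ for every }k.
\end{equation}

For smooth $e$, let $I[e](s)=\int(ef)(s,x_2)\,\md x_2$. This is a bounded function. Differentiating $\int f\,a\,e^{-i\sigma H}\md x$ in $\vp$ gives
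\[
D_\vp^lg(0,\cdot)=\sum_{i\le l}(-D_s)^iI[e_{l,i}],\qquad e_{l,l}=a\,t^l ,
\]
with smooth $e_{l,i}$. Here $D_s$ is the ordinary derivative, and $a=a(0,\cdot)$.

Suppose that one of the streaks $\Lambda(0,s_0,\pm1)$ is quiet. The traces are real, so they are all smooth near $s_0$ by Theorem \ref{thm:data}(c). Hence so is
\[
\sum_l\pi_l(-D_s)^{N-l}D_\vp^lg(0,\cdot)=(-D_s)^NI[a\Pi(t)]+\sum_{i<N}D_s^i(\text{bounded function}).
\]
Integrating $N$ times shows that $I[a\Pi(t)]$ is Lipschitz near $s_0$.

Up to a bounded function, the derivative of $I[a\Pi(t)]$ is the sum of the images under $x_1$ of the measures $-a\,\Pi(t)\,b_kn_k\,\md\ell$ on $\partial D_k$, where $\ell$ is arc length. Away from $K_k$, the curve $\partial D_k$ is transversal to the lines $x_1=s$ for $s$ near $s_0$, and it contributes a bounded density. Near $K_k$ the measure is at least $c\,\md\ell$, by \eqref{sign}.

At a point of tangency, $|x_1-s_0|\le C\ell^2$ when $\ell$ is measured from that point. So the derivative gives mass at least $c\sqrt\delta-C\delta$ to $[s_0-\delta,s_0+\delta]$. This contradicts the Lipschitz bound. Hence $\cS(f)=\cA(f)$.

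\emph{Step 2: nothing is masked.} Assume that the ends share no arc. By Step 1,
\[
\WF_{[0,2\pi]}(f)\cup\cA(f)=\WF_{(0,2\pi)}(f)\cup\cS(f).
\]
By Theorem \ref{thm:main}(i),(v), it suffices to show that no arc of a streak $\Lambda(0,s_0,\vs)$ is contained in $\WF(f)\setminus\WF(\cL f)$.

Suppose there is such an arc. Being connected, it lies over a single $K_k$. By \eqref{dense} it contains a covector $z_0$ that is not seen at time $2\pi$. Let $x_0$ be its base point, and number the times so that $\vp_1=0$. Apply a microlocal parametrix of $E_1$ to \eqref{local}, and use $f\equiv(B_1\cR)^{-1}g$. This gives
\begin{equation}\label{uQ}
\rho_1\notin\WF(u+Qg),
\end{equation}
where $Q$ is a classical $\Psi$DO of order $0$. Near $\rho_1$, its principal symbol $q$ is that of $Q_1^{-1}\sum_{j>1}Q_j$, transported by $\kappa_1$. In particular $q\ge0$ there.

We now magnify the data at $(0,s_0)$. Multiply the bounded function $g$ by a cutoff equal to $1$ near that point, and set $g^\delta(\vp,s)=g(\delta\vp,s_0+\delta s)$. For $v\in\cD(\R^2)$ and small $\delta$, the substitution $x=(s_0+\delta y,x_2)$ gives
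\[
\int g^\delta v=\iiint f(x)\,a(\delta\vp,x)\,v\big(\vp,\,y+\vp\,t(s_0,x_2)+O(\delta)\big)\,\md y\,\md x_2\,\md\vp .
\]
The one-sided limits $f(s_0\pm0,x_2)$ exist for almost every $x_2$. Hence $g^\delta$ converges weak-$*$ in $L^\infty$ to
\[
g^0(\vp,s)=\text{const}+\int J(t)\,\one_{\{s>\vp t\}}\,\md t .
\]
Here $J(t)\,\md t$ is the image of $a\cdot\big(f(s_0+0,x_2)-f(s_0-0,x_2)\big)\,\md x_2$ under $t(s_0,\cdot)$. The function $J$ is real, bounded and compactly supported. It is nonzero almost everywhere near $t(x_0)$, because the jump there is $\pm b_k$.

Let $\hat v$ be a test function supported in a small open cone around the direction of $\rho_1$, and put $v_\delta=v(\vp/\delta,(s-s_0)/\delta)$. By \eqref{uQ}, $\delta^{-2}\ip{u+Qg}{v_\delta}\to0$. Also $(Q^*v_\delta)(\delta\vp,s_0+\delta s)$ converges in $L^1$ to $q(0,s_0,D)v$. This follows by integration by parts and dominated convergence in the integral defining it. So
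\begin{equation}\label{limit}
\widehat{\one_{\{\vp>0\}}g^0}+q(0,s_0,\nu,\sigma)\,\widehat{g^0}=0\quad\text{in this cone.}
\end{equation}

For $\sigma\neq0$, the Fourier transform of $g^0$ in $s$ is $\hat J(\sigma\vp)/(i\sigma)$. Therefore, at $\nu=-\sigma t$ with $\vs\sigma>0$,
\[
\widehat{g^0}=\frac{2\pi}{i\sigma|\sigma|}J(t),\qquad
\widehat{\one_{\{\vp>0\}}g^0}=\frac{2\pi}{i\sigma|\sigma|}\cdot\frac{J(t)+i\vs\,\mathcal HJ(t)}2 ,
\]
where $\mathcal H$ is the Hilbert transform. Thus \eqref{limit} says that
\[
\big(q+\tfrac12\big)J+\tfrac{i\vs}{2}\,\mathcal HJ=0\quad\text{almost everywhere near }t(x_0).
\]
Both $J$ and $\mathcal HJ$ are real, and $q\geq0$. Taking real parts gives $J=0$ near $t(x_0)$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BFJQ} L.~Borg, J.~Frikel, J.~S. J{\o}rgensen and E.~T. Quinto, Analyzing reconstruction artifacts from arbitrary incomplete X-ray CT data, \emph{SIAM J. Imaging Sci.} 11 (2018); arXiv:1707.03055.

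\bibitem{DKSU} D.~Dos Santos Ferreira, C.~E. Kenig, J.~Sj\"ostrand and G.~Uhlmann, On the linearized local Calder\'on problem, \emph{Math. Res. Lett.} 16 (2009); arXiv:0905.0530.

\bibitem{FQ13} J.~Frikel and E.~T. Quinto, Characterization and reduction of artifacts in limited angle tomography, \emph{Inverse Problems} 29 (2013), 125007.

\bibitem{FQ16} J.~Frikel and E.~T. Quinto, Limited data problems for the generalized Radon transform in $\R^n$, \emph{SIAM J. Math. Anal.} 48 (2016); arXiv:1510.07151.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Semi-Classical Analysis}, International Press, 2013.

\bibitem{HKQ} B.~N. Hahn, M.-L. Kienle Garrido and E.~T. Quinto, Microlocal properties of dynamic Fourier integral operators, in \emph{Time-dependent Problems in Imaging and Parameter Identification}, Springer, 2021.

\bibitem{HQ} B.~N. Hahn and E.~T. Quinto, Detectable singularities from dynamic Radon data, \emph{SIAM J. Imaging Sci.} 9 (2016); arXiv:1601.00936. Theorem numbers refer to the arXiv version.

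\bibitem{Ho71} L.~H\"ormander, Fourier integral operators I, \emph{Acta Math.} 127 (1971), 79--183.

\bibitem{Ka97} A.~Katsevich, Local tomography for the limited-angle problem, \emph{J. Math. Anal. Appl.} 213 (1997), 160--182.

\bibitem{Ka08} A.~Katsevich, Motion compensated local tomography, \emph{Inverse Problems} 24 (2008), 045012.

\bibitem{Ng15} L.~V. Nguyen, How strong are streak artifacts in limited angle computed tomography?, \emph{Inverse Problems} 31 (2015), 055003.

\bibitem{Ng17} L.~V. Nguyen, On the strength of streak artifacts in limited angle weighted X-ray transform, arXiv:1512.01287.

\bibitem{QR} E.~T. Quinto and A.~Rieder, On microlocal artifacts arising in tomography modeled by a class of generalized Radon transforms, CRC 1173 Preprint 2026/16, Karlsruhe Institute of Technology, 2026.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

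\end{thebibliography}
\end{document}
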